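\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\f}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\sca}[1]{\langle #1\rangle}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{Russ}{Theorem (R\"ussmann)}
\numberwithin{equation}{section}

\begin{document}

\title[Accumulation of KAM tori without counter terms]
{The accumulation of analytic KAM tori, without counter terms}
\author{Claude}
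\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eliasson, Fayad and
Krikorian that an analytic Diophantine invariant torus of a Hamiltonian flow is
a limit of other KAM tori. Both sides of their alternative are obtained in full.
If the Birkhoff normal form is non-degenerate, the KAM tori have density one at
the given torus. If it is degenerate in $j$ directions, KAM tori of one and the
same frequency foliate an analytic submanifold of dimension $d+j$.

The proof uses one iteration, that of Arnold, run on complex values of the
action. In the degenerate case the Schwarz lemma shows that the iteration never
discards a small action lying in a degenerate direction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a real analytic Hamiltonian
\begin{equation}\label{H}
H(\f,r)=\sca{\om_0,r}+\cO(r^2)
\end{equation}
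on a neighborhood of $\cT_0=\T^d\times\{0\}$ in $\T^d\times\R^d$, where
$\T^d=\R^d/\Z^d$. Its vector field $X_H$ is given by
\[
\dot\f=\p_rH(\f,r),\qquad \dot r=-\p_\f H(\f,r),
\]
and it restricts on $\cT_0$ to the constant field $\om_0$. A vector
$\om\in\R^d$ is \emph{Diophantine}, with exponent $\tau$, if for some $\kappa>0$
\[
|\sca{k,\om}|\ge\kappa|k|^{-\tau}\qquad\text{for all }k\in\Z^d\setminus\{0\}.
\]
By a \emph{KAM torus of frequency $\om$} we mean a real analytic invariant torus,
Lagrangian for $d\f\wedge dr$, on which $X_H$ is analytically conjugate to the
constant Diophantine field $\om$.

Herman \cite{H} conjectured that, when $\om_0$ is Diophantine, the KAM tori near
$\cT_0$ always fill a set of positive measure. Eliasson, Fayad and Krikorian
\cite{EFK} proved the following for such $\om_0$.
\begin{itemize}
\item[(i)] There are other KAM tori arbitrarily close to $\cT_0$.
\item[(ii)] If the Birkhoff normal form (BNF) of $H$ is degenerate, then $\cT_0$
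belongs to a non-trivial analytic family of KAM tori of frequency $\om_0$.
\item[(iii)] If the BNF is non-degenerate, then the KAM tori have density one at
$\cT_0$.
\end{itemize}
The first statement is a consequence of the other two. Our purpose is to give a
simpler proof of all three.

The proof in \cite{EFK} is the only one we know of. It rests on a counter term
theorem in the tradition of Moser \cite{M} and Herman. The action $c$ and the
frequency $\om$ are introduced as independent parameters, and a KAM scheme is
run with estimates on all derivatives in $\om$, modulo errors that are flat on
the Diophantine set. The counter term is then cancelled by the implicit function
theorem, and the resulting frequency map is identified by means of a version of
the BNF with parameters. Point (ii) comes from the analyticity of the counter
term in $c$. The same strategy is applied to elliptic fixed points in
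\cite{EFK2}. For such points Garay and van Straten \cite{GS} have announced a
proof of Herman's conjecture, also based on additional frequency variables; we
make no use of their work.

Here there are no additional parameters, no counter terms and no implicit
functions, and the iteration involves only supremum norms. We conjugate $H$ to
$N_n(r)+P_n(\f,r)$, with $P_n$ smaller and smaller, and at each step we discard
the complex actions $c$ at which $\p N_n(c)$ is too close to a resonance. Every
real action that is never discarded gives a KAM torus. In case (iii) the usual
measure estimate shows that most real actions survive.

Case (ii) is where the difficulty lies, since resonances might discard all real
actions other than $0$. But the origin does survive, and this forces the Taylor
series of $N_n$ at $0$ to converge very quickly to the BNF. Suppose that a complex
disc in a degenerate direction has survived $n$ steps. On this disc
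$\p N_n-\om_0$ is holomorphic and bounded, and about $n^3/2$ of its Taylor
coefficients are negligible. By the Schwarz lemma it is so small on a slightly
smaller disc that the latter survives the next step. The logarithm of the radius
drops by $\cO(n^{-2})$ at step $n$. Hence a disc of positive radius survives
forever.

The iteration is Arnold's \cite{A}. The measure estimate follows Pyartli
\cite{P} and R\"ussmann \cite{R2}, and extending the $N_n$ by cut-off functions
is a standard device (see \cite{CG,R2}). That a formal degeneracy can force
convergence was discovered by R\"ussmann \cite{R1} and Bruno \cite{Br}. The
closest precedent of our treatment of (ii) is in the work of Krikorian \cite{K}
on the divergence of the BNF. There, with one action variable, KAM normal forms
on complex domains with holes are compared with the BNF near the origin, and the
comparison is propagated by potential theory. What we add is to feed such a
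comparison back into the iteration, so as to prove that no holes appear.

We do not address Herman's conjecture, nor the other topics of \cite{EFK}, which
are smooth Hamiltonians and Liouville tori with twist (for the latter see also
\cite{Bo}).

\section{Statements}

In all statements $H$ is real analytic and of the form \eqref{H}.

\subsection{Accumulation by KAM tori}

\begin{Main}[\cite{EFK}]\label{A}
Let $\om_0$ be Diophantine. Then every neighborhood of $\cT_0$ contains a KAM
torus different from $\cT_0$.
\end{Main}

Call a symplectic map \emph{admissible} if it has the form
\[
Z(\f,r)=(\f+\cO(r),\,r+\cO(r^2)).
\]
It may be real analytic near $\cT_0$, or formal, that is, a power series in $r$
with real analytic coefficients on $\T^d$. A series $N\in\R[[r]]$ is a
\emph{normal form} of $H$ if $H\circ Z=N$ for some formal admissible $Z$. For
Diophantine $\om_0$ there is exactly one normal form (Lemma \ref{bnf}), the BNF
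$N_H$. We say that $N$ is \emph{$j$-degenerate} if the space
\[
V=\{\gamma\in\R^d:\ \sca{\gamma,\p N}=0\text{ in }\R[[r]]\}
\]
has dimension $j$, and \emph{non-degenerate} if $j=0$.

\begin{Main}[\cite{EFK}]\label{B}
Let $\om_0$ be Diophantine and let $N_H$ be $j$-degenerate. Then $\cT_0$ lies in
a real analytic co-isotropic submanifold of dimension $d+j$ which is analytically
foliated by KAM tori of frequency $\om_0$.
\end{Main}

As in \cite{EFK}, the argument also gives the version for tori of a theorem of
R\"ussmann \cite{R1}.

\begin{Russ}
Let $\om_0$ be Diophantine and let $N_H$ be $(d-1)$-degenerate. Then KAM tori
with frequencies proportional to $\om_0$ foliate a neighborhood of $\cT_0$.
\end{Russ}

\subsection{KAM stability for a non-degenerate normal form}

The next statement needs no arithmetic condition on $\om_0$. It is the density
theorem of \cite{EFK}, with a rate that the proof gives at no extra cost.

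\begin{Main}\label{C}
Assume that $H$ has a non-degenerate normal form, and let $\nu\ge1$. As
$\delta\to0$, the KAM tori contained in $\{|r|\le4\delta\}$ cover
$\T^d\times\{|r|\le\delta\}$ except for a set of measure $\cO(\delta^{d+\nu})$.
In particular the KAM tori fill a set of positive measure in every neighborhood
of $\cT_0$, and have density one at $\cT_0$.
\end{Main}

Theorem \ref{A} follows from Theorem \ref{B} if $j\ge1$, and from Theorem
\ref{C} if $j=0$.

\subsection{Plan of the paper}

Section \ref{sBNF} recalls, with proofs, three classical facts on normal forms.
In Section \ref{sIter} we state the iterative proposition and relate its limit to
the BNF. Theorem \ref{C} is deduced in Section \ref{sND}, and Theorem \ref{B} and
R\"ussmann's theorem in Section \ref{sDeg}. The proposition is proved in Section
\ref{sProof}.

\subsection{Notations}

Points of $\C^d$ and $\C^{2d}$ are measured in the maximum norm $|\cdot|$, and
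$\|\cdot\|$ is the corresponding operator norm. For $k\in\Z^d$, however,
$|k|=\sum|k_i|$. The pairing $\sca{\cdot,\cdot}$ is bilinear. We put
\[
\T^d_\rho=\{\f\in\C^d/\Z^d:|\operatorname{Im}\f|<\rho\},\qquad
B(A,s)=\{r\in\C^d:\operatorname{dist}(r,A)<s\}.
\]
A holomorphic map is \emph{real} if it commutes with complex conjugation. Maps
close to the identity are identified with their lifts to $\C^{2d}$. We write
$\hat f(k,r)$ for the Fourier coefficients of $f(\f,r)$ and $\cM(f)=\hat f(0,\cdot)$
for its mean value. The gradient of $N(r)$ is $\p N$, the derivative in a
direction $u$ is $\p_u$, and $N^q$ is the Taylor polynomial of degree $q$.

\section{The Birkhoff normal form}\label{sBNF}

\begin{Lem}\label{bnf}
\begin{itemize}
\item[(i)] If $\om_0$ is Diophantine, then $H$ has a normal form.
\item[(ii)] If $N$ is a normal form of $H$, then for every $q\ge2$ there is an
analytic admissible $Z_q$ with $H\circ Z_q=N^q+\cO(r^{q+1})$.
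\item[(iii)] If $\om_0$ is Diophantine, then the normal form is unique.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Let $H_i$ be the part of $H$ of degree $i\ge2$ in $r$, and assume that the
parts of lower degree do not depend on $\f$. Solve
$\sca{\om_0,\p_\f F}=H_i-\cM(H_i)$ by Fourier series. Composing $H$ with the
time-one map of $X_F$ replaces $H_i$ by $\cM(H_i)$ and does not change lower
degrees. This map is $(\f+\cO(r^{i-1}),r+\cO(r^i))$, so the composition over
$i=2,3,\dots$ converges formally.

(ii) Suppose that a formal admissible map has the form
\[
Z=(\f+\xi+\cO(r^i),\ r+\zeta+\cO(r^{i+1})),\qquad i\ge2,
\]
with $\xi,\zeta$ homogeneous in $r$ of degrees $i-1$ and $i$. As $Z$ is
symplectic, the form $\sca{\xi,dr}-\sca{\zeta,d\f}$ is closed. By Euler's identity
it equals $dF$, where $F=\sca{\xi,r}/i$. Composing $Z$ with the time-one map of
$-X_F$ therefore raises $i$ by one. After finitely many steps we can write the
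normalizing map as $Z'\circ Z_q$, with $Z_q$ analytic admissible and
$Z'=(\f+\cO(r^q),r+\cO(r^{q+1}))$. Since $H\circ Z'=H+\cO(r^{q+1})$, the claim
follows.

(iii) Two normal forms satisfy $N=N'\circ Z$ for some formal admissible
$Z=(\f+\xi,R)$. The $r_l$ Poisson commute with $N'$, so the $R_l$ commute with
$N$. This means that $\sca{k,\p N(r)}\hat R(k,r)=0$ for all $k$. For $k\neq0$ the
first factor has the non-zero constant term $\sca{k,\om_0}$, so $R$ does not
depend on $\f$. The mean value of the relation
$\{\f_i+\xi_i,R_l\}=\delta_{il}$ is then $\p_{r_i}R_l=\delta_{il}$. Hence $R=r$
and $N=N'$.
\end{proof}

\section{An iteration on complex actions and the BNF}\label{sIter}

\subsection{The iteration}

Let $N$ be a normal form of $H$. Fix an integer $a\ge100d$ and put
$q=(a+3)a^3$. We replace $H$ by $H\circ Z_q$, which has the same normal forms.
Thus
\[
H=N_0(r)+P_0(\f,r),\qquad N_0=N^q,\qquad P_0=\cO(r^{q+1}),
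\]
and $H$ is holomorphic and bounded on $\T^d_\rho\times\{|r|<\rho\}$ for some
$\rho>0$. For small $\eta>0$ and $n\ge0$ let
\[
t_n=2^{-n}\eta,\qquad s_n=t_n^{a+3},\qquad m_n=(n+a)^3,\qquad
\eps_n=s_n^{m_n},
\]
and $\rho_n=\rho-4\eta+4t_n>\rho/2$. The letter $C$ denotes constants that depend
neither on $n$ nor on $\eta$. We always take $\eta$ as small as needed,
independently of $n$, so any such constant is less than $t_n^{-1}$.

\begin{Prop}\label{iter}
For small $\eta$ there are compact sets $A_n\subset\C^d$, invariant under
conjugation, real holomorphic functions $N_n$ on $B(A_n,s_n)$ and $P_n$ on
\[
D_n=\T^d_{\rho_n}\times B(A_n,s_n),
\]
and injective real holomorphic symplectic maps $\Psi_n:D_n\to D_0$, such that
$A_0=\{|c|\le\eta\}$, $\Psi_0=\id$, and
\begin{gather}
H\circ\Psi_n=N_n+P_n,\qquad N_{n+1}=N_n+h_n,\qquad h_n:=\cM(P_n),\label{conj}\\
A_{n+1}=\{c\in A_n:\ |\sca{k,\p N_n(c)}|\ge t_n^a
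\text{ for }0<|k|\le t_n^{-2}\}.\label{An}
\end{gather}
Moreover,
\begin{itemize}
\item[(i)] $|P_n|\le\eps_n$ on $D_n$;
\item[(ii)] $\|D\Psi_n-I\|\le\eta$ on $D_n$, and
$|\Psi_{n+1}-\Psi_n|\le\eps_n^{1/2}$ on $D_{n+1}$;
\item[(iii)] if $0\in A_n$, then $P_n=\cO(r^2)$ and $\Psi_n$ is admissible.
\end{itemize}
\end{Prop}

The proof is in Section \ref{sProof}. By (i) and Cauchy's estimates,
\begin{equation}\label{cauchy}
|\p^\alpha h_l|\le C_\alpha\,s_l^{m_l-|\alpha|}\quad\text{on }B(A_l,s_l/2).
\end{equation}
Summing over $l<n$ we get
\begin{equation}\label{hess}
|\p N_n-\om_0|\le C\eta,\qquad \|\p^2N_n\|\le C\quad\text{on }B(A_n,s_n).
\end{equation}

\subsection{The surviving actions}

Let $A=\bigcap_nA_n$. By (ii), $\Psi_n$ converges uniformly on
$\T^d_{\rho/2}\times A$ to a map $\Psi$ with $|\Psi-\id|\le2\eps_0^{1/2}$. Also by
(ii), for every convex set $E\subset A\cap\R^d$,
\begin{equation}\label{lip}
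\Psi-\id\ \text{ is $\eta$-Lipschitz on }\R^d\times E.
\end{equation}
By \eqref{cauchy}, $\p N_n$ converges on $A$ to a map $\Omega$, and
$|\Omega-\p N_n|\le s_n$.

\begin{Cor}\label{tori}
For $c\in A\cap\R^d$, the set $\Psi(\T^d\times\{c\})$ is a KAM torus of frequency
$\Omega(c)$.
\end{Cor}

\begin{proof}
The map $\Psi(\cdot,c)$ is real analytic, and it is an embedding by \eqref{lip}.
It is Lagrangian, being a $C^1$ limit of the Lagrangian embeddings
$\Psi_n(\cdot,c)$. On $\T^d\times\{c\}$ we have
\[
X_H\circ\Psi_n=D\Psi_n\cdot\big((\p N_n(c),0)+X_{P_n}\big),\qquad
|X_{P_n}|\le\eps_n/s_n\to0.
\]
Hence $X_H\circ\Psi=\p_\f\Psi\cdot\Omega(c)$ there. Given $k\ne0$, take the least
$n$ with $|k|\le t_n^{-2}$. Then $t_n\ge\frac\eta2|k|^{-1/2}$, and \eqref{An} gives
\[
|\sca{k,\Omega(c)}|\ge t_n^a-t_n^{-2}s_n\ge\tfrac12t_n^a
\ge\tfrac12(\eta/2)^a|k|^{-a/2}.
\]
So $\Omega(c)$ is Diophantine.
\end{proof}

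\subsection{The origin survives}

Assume in this subsection that $\om_0$ is Diophantine with exponent $\tau<a/2$.
For small $\eta$ we then have
\begin{equation}\label{dc}
|\sca{k,\om_0}|\ge\kappa t_n^{2\tau}\ge4t_n^a\qquad
\text{for }0<|k|\le t_n^{-2}.
\end{equation}

\begin{Cor}\label{taylor}
The origin belongs to $A$, and $\Psi=\id$ on $\cT_0$. For every $n$,
\begin{equation}\label{sum}
N_H=N_n+\sum_{l\ge n}h_l,
\end{equation}
in the sense that the identity holds for each Taylor coefficient at $0$.
\end{Cor}

\begin{proof}
If $0\in A_n$, then $\p N_n(0)=\om_0$ by Proposition \ref{iter}(iii), and
$0\in A_{n+1}$ by \eqref{dc}. Thus $0\in A$ and all the $\Psi_n$ are admissible.

It follows that $D_n$ contains $\T^d_{\rho/2}\times\{|r|<s_n\}$. The Taylor
coefficients of degree $i$ in $r$ of $P_n$, $h_n$ and $\Psi_{n+1}-\Psi_n$ are
therefore bounded on $\T^d_{\rho/2}$ by $\eps_n^{1/2}s_{n+1}^{-i}$. For each $i$
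this is summable in $n$, because $m_n\to\infty$. So, coefficient by coefficient
and uniformly on $\T^d_{\rho/2}$, $P_n$ tends to $0$, $N_n$ tends to a series
$N_\infty$, and $\Psi_n$ tends to a formal map $\Psi_\infty$.

Each Taylor coefficient of $H\circ\Psi_n$, or of $\Psi_n^*(d\f\wedge dr)$, is a
polynomial in finitely many coefficients of $\Psi_n$ and their
$\f$-derivatives. We may thus pass to the limit: $\Psi_\infty$ is admissible and
$H\circ\Psi_\infty=N_\infty$. By Lemma \ref{bnf}(iii), $N_\infty=N_H$.
\end{proof}

\section{Non-degenerate BNF and KAM stability}\label{sND}

\subsection{Transversality}

Let $N$ be a non-degenerate normal form. For every real $v$ with $\sum|v_i|=1$,
the series $\sca{v,\p N}$ has a non-zero homogeneous part, so one of its
directional derivatives at $0$ is non-zero. This remains true for nearby $v$. By
compactness there are $p\ge1$ and $\sigma>0$ such that for every such $v$
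\begin{equation}\label{trans}
|\p_u^i\sca{v,\p N}(0)|\ge2\sigma
\quad\text{for some unit vector $u\in\R^d$ and }0\le i\le p.
\end{equation}

\begin{Lem}[cf.\ \cite{P}]\label{sublevel}
Let $f$ be a smooth real function on an interval, with $|f^{(i)}|\ge\sigma$ for
some $i\ge1$. Then $\Leb\{|f|\le\theta\}\le C_i(\theta/\sigma)^{1/i}$.
\end{Lem}

\begin{proof}
If this set has measure greater than $2i\mu$, we can pick in it, one after the
other, points $x_0,\dots,x_i$ at mutual distances at least $\mu$. The divided
difference $\sum_lf(x_l)/\prod_{l'\ne l}(x_l-x_{l'})$ is a value of $f^{(i)}/i!$.
Hence $\sigma/i!\le(i+1)\theta\mu^{-i}$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Apply Proposition \ref{iter} with $a\ge p(2d+\nu+1)$, and write
$A_n'=A_n\cap\R^d$ and $A'=A\cap\R^d$.

Mollifying the indicator function of the $s_l/4$-neighborhood of $A_l'$ gives a
smooth function $\chi_l$ on $\R^d$, equal to $1$ near $A_l'$ and supported in
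$B(A_l,s_l/2)$, with $|\p^\alpha\chi_l|\le C_\alpha s_l^{-|\alpha|}$. Put
\[
\tilde N_n=N_0+\sum_{l<n}\chi_lh_l .
\]
Then $\p\tilde N_n=\p N_n$ on $A_n'$, and by \eqref{cauchy}
\[
\|\tilde N_n-N_0\|_{C^{p+1}(\R^d)}\le C\sum_ls_l^{m_l-p-1}\le\eta.
\]

Let $k\ne0$, $v=k/|k|$ and $f=\sca{v,\p\tilde N_n}$. Since $q>p$, \eqref{trans}
holds for $N_0$, and so $|\p_u^if|\ge\sigma$ on the whole cube
$A_0'=[-\eta,\eta]^d$. The real actions that $k$ discards in \eqref{An} lie in
$\{c\in A_0':|f(c)|\le t_n^a\}$. If $i=0$ this set is empty. Otherwise it has
measure at most $C\eta^{d-1}t_n^{a/p}$, by Lemma \ref{sublevel} on the lines
parallel to $u$ and Fubini's theorem. At most $Ct_n^{-2d}$ vectors $k$ occur at
step $n$. Therefore
\begin{equation}\label{meas}
\Leb(A_0'\setminus A')\le C\eta^{d-1}\sum_nt_n^{a/p-2d}\le C\eta^{d+\nu}.
\end{equation}

The set $K=\Psi(\T^d\times A')$ is compact, and it is a union of KAM tori by
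Corollary \ref{tori}. Any neighborhood of $K$ contains $\Psi_n(\T^d\times A')$
for large $n$, and $\Psi_n$ preserves volume. Hence $\Leb K\ge\Leb A'$. On the
other hand $K$ lies in
\[
Y=\T^d\times\{|r|\le\eta+2\eps_0^{1/2}\},\qquad
\text{where }\eps_0^{1/2}=\eta^{q/2}\le\eta^{\nu+1}.
\]
With \eqref{meas} this gives $\Leb(Y\setminus K)\le C\eta^{d+\nu}$.

We return to the original coordinates by $Z_q$. This map preserves volume, and
since it is admissible, $Z_q(Y)$ contains $\{|r|\le\eta/2\}$ and is contained in
$\{|r|\le2\eta\}$. The theorem follows with $\eta=2\delta$. \qed

\section{Degenerate BNF and invariant co-isotropic submanifolds}\label{sDeg}

Let $\om_0$ be Diophantine with exponent $\tau$. Apply Proposition \ref{iter} with
$a>2\tau$ and with one fixed small $\eta$. The preliminary map $Z_q$ is an
analytic symplectic diffeomorphism near $\cT_0$ that fixes $\cT_0$, so it does not
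affect the statements to be proved.

\subsection{The degenerate directions survive}

Let $V_\C$ be the complexification of $V$. For $c\in V_\C$ we have
$\p_c(\p N_H)=\p(\p_cN_H)=0$. Hence, as formal series in one variable $z$,
\begin{equation}\label{formal}
\p N_H(zc)=\om_0\qquad(c\in V_\C).
\end{equation}
Define
\[
M_n=\lfloor m_n/2\rfloor,\qquad\lambda_n=s_n^{1/M_n},\qquad
\eta_0=\eta,\qquad\eta_{n+1}=\lambda_n\eta_n .
\]
Since $\log(1/\lambda_n)=(a+3)\log(2^n/\eta)/M_n=\cO(n^{-2})$, the radii $\eta_n$
decrease to a limit $\eta_*>0$. Let $V_n=\{c\in V_\C:|c|\le\eta_n\}$.

\begin{Lem}\label{schwarz}
For all $n$, we have $V_n\subset A_n$, and $|\p N_n-\om_0|\le3s_n$ on $V_{n+1}$.
\end{Lem}

\begin{proof}
Clearly $V_0\subset A_0$. Assume that $V_n\subset A_n$, and fix $c\in V_n$. The
function
\[
g(z)=\p N_n(zc)-\om_0=\sum_{i\ge0}g_iz^i
\]
is holomorphic near the closed unit disc, and $|g|\le1$ there by \eqref{hess}.

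By \eqref{sum} and \eqref{formal}, $-g_i$ is the sum over $l\ge n$ of the $i$-th
Taylor coefficients of the functions $\p h_l(zc)$. Since $0\in A_l$ and
$|c|<1/2$, \eqref{cauchy} shows that $\p h_l(zc)$ is holomorphic and bounded by
$Cs_l^{m_l-1}$ on $|z|\le s_l$. For $i<M_n$ we obtain
\[
|g_i|\le C\sum_{l\ge n}s_l^{m_l-1-i}\le C\sum_{l\ge n}s_l^{M_n}\le Cs_n^{M_n}.
\]
So the polynomial $T(z)=\sum_{i<M_n}g_iz^i$ satisfies
$|T|\le CM_ns_n^{M_n}\le s_n$ on the unit disc. The difference $g-T$ is bounded
by $2$ and vanishes to order $M_n$ at $0$. By the Schwarz lemma,
\[
|g(\lambda_n)|\le s_n+2\lambda_n^{M_n}=3s_n .
\]
As $V_{n+1}=\lambda_nV_n$, this is the stated estimate. Together with \eqref{dc}
it gives, on $V_{n+1}$ and for $0<|k|\le t_n^{-2}$,
\[
|\sca{k,\p N_n}|\ge4t_n^a-3t_n^{-2}s_n\ge t_n^a .
\]
Hence $V_{n+1}\subset A_{n+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

By Lemma \ref{schwarz}, the ball $V_*=\{c\in V_\C:|c|<\eta_*\}$ lies in $A$, and
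$\Omega=\om_0$ on it. On $\T^d_{\rho/2}\times V_*$ the map $\Psi$ is a uniform
limit of real holomorphic maps, so it is real holomorphic. By \eqref{lip} it
embeds $\T^d\times(V_*\cap\R^d)$. The image is an analytic submanifold of
dimension $d+j$, and it contains $\cT_0$ by Corollary \ref{taylor}. By Corollary
\ref{tori} the leaves $\Psi(\T^d\times\{c\})$ are KAM tori of frequency $\om_0$.
Every tangent space of the submanifold contains a Lagrangian subspace, namely the
tangent space of a leaf, and so it is co-isotropic. \qed

\subsection{Proof of R\"ussmann's theorem}

If $j=d-1$, then $V=\om_0^\perp$ and $\pi\,\p N_H=0$, where $\pi$ is the
orthogonal projection onto $V$, extended to $\C^d$. Repeat the proof of Lemma
\ref{schwarz} with the full balls $V_n=\{c\in\C^d:|c|\le\eta_n\}$ and with
$g(z)=\pi\,\p N_n(zc)$. It gives $|\pi\,\p N_n|\le3s_n$ on $V_{n+1}$. By
\eqref{hess}, $\p N_n-\pi\,\p N_n=\mu\om_0$ with $|\mu|\ge1/2$. Hence
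$|\sca{k,\p N_n}|\ge2t_n^a-3t_n^{-2}s_n\ge t_n^a$ for $0<|k|\le t_n^{-2}$, and the
induction continues. In the limit $\pi\,\Omega=0$ on $\{|c|<\eta_*\}$, and $\Psi$
embeds $\T^d\times\{c\in\R^d:|c|<\eta_*\}$ onto a neighborhood of $\cT_0$. \qed

\section{Proof of the iterative proposition}\label{sProof}

\subsection{The parameters}

For small $\eta$ and all $n$,
\begin{equation}\label{param}
e^{-1/t_n}\le\eps_n,\qquad\eps_n^{3/2}\le\eps_{n+1}.
\end{equation}
The first inequality holds because $n\le\log_2(1/t_n)$, so that
$\log(1/\eps_n)\le C\log^4(1/t_n)$. The second holds because
$t_{n+1}\ge t_n^{1.1}$ and $m_{n+1}\le1.1\,m_n$.

On $D_0$ we have $|r|<2\eta$, and hence $|P_0|\le C\eta^{q+1}\le\eta^q=\eps_0$.
This starts the induction.

\subsection{The inductive step}

Assume that the construction has been carried out up to index $n$. Then
\eqref{hess} holds, since it uses only (i) for smaller indices. Define $A_{n+1}$
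by \eqref{An}, and drop the index $n$ from $N,P,h,t,s,\eps$. Let
\[
E=\T^d_{\rho_n}\times B(A_{n+1},s),\qquad
E'=\T^d_{\rho_n-t}\times B(A_{n+1},s/2).
\]
Then $E\subset D_n$. The set $E$ contains the $s/2$-neighborhood of $E'$, and $E'$
contains the $s/4$-neighborhood of $D_{n+1}$.

\medskip\noindent\emph{The homological equation.}
By \eqref{An} and \eqref{hess}, for $r\in B(A_{n+1},s)$ and $0<|k|\le t^{-2}$,
\[
|\sca{k,\p N(r)}|\ge t^a-Ct^{-2}s\ge t^a/2 .
\]
We can therefore define real holomorphic functions on $E$ by
\[
Q=\sum_{0<|k|\le t^{-2}}\hat P(k,r)e^{2\pi\ii\sca{k,\f}},\qquad
F=\sum_{0<|k|\le t^{-2}}
\frac{\hat P(k,r)\,e^{2\pi\ii\sca{k,\f}}}{2\pi\ii\sca{k,\p N(r)}},
\]
and $R=P-h-Q$. By construction $\sca{\p N,\p_\f F}=Q$.

Since $|\hat P(k,r)|\le\eps e^{-2\pi\rho_n|k|}$, the functions $P,Q,F$ are bounded
on $E$ by $Ct^{-2d-a}\eps\le s^{-2}\eps$. By Cauchy's estimates their first and
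second derivatives are bounded on $E'$ by
\[
\beta=\beta_n:=s^{-5}\eps .
\]
On $E'$ we also have, by \eqref{param},
\[
|R|\le\eps\sum_{|k|>t^{-2}}e^{-2\pi t|k|}\le Ct^{-d}e^{-1/t}\eps\le\beta^2 .
\]

\medskip\noindent\emph{The change of variables.}
Let $\Phi^\theta$ be the flow of $X_F$. Since $\beta<s/4$, it maps $D_{n+1}$ into
$E'$ for $0\le\theta\le1$, and $|\Phi^\theta-\id|\le\beta$. The segment from a
point of $D_{n+1}$ to its image stays in $E'$. Gronwall's inequality gives
$\|D\Phi^1-I\|\le C\beta$.

Put $\Psi_{n+1}=\Psi_n\circ\Phi^1$. This map is injective, real holomorphic and
symplectic. By the chain rule and the mean value inequality,
\[
\|D\Psi_{n+1}-I\|\le\prod_{l\le n}(1+C\beta_l)-1\le\eta,\qquad
|\Psi_{n+1}-\Psi_n|\le2\beta\le\eps^{1/2}
\]
on $D_{n+1}$. This is (ii).

\medskip\noindent\emph{The new perturbation.}
Since $\frac d{d\theta}N\circ\Phi^\theta=-Q\circ\Phi^\theta$, we have
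$(N+P)\circ\Phi^1=N+h+P_{n+1}$, where
\begin{equation}\label{newP}
P_{n+1}=(P\circ\Phi^1-P)+\int_0^1(Q-Q\circ\Phi^\theta)\,d\theta+R .
\end{equation}
This is \eqref{conj}. Each of the three terms is at most $C\beta^2$ on $D_{n+1}$.
Using $\eps=s^{m_n}$ with $m_n\ge10^6$, and then \eqref{param}, we get
\[
|P_{n+1}|\le Cs^{-10}\eps^2\le\eps^{3/2}\le\eps_{n+1},
\]
which is (i).

Finally, suppose that $0\in A_{n+1}$. Then $0\in A_n$, so $P=\cO(r^2)$, and hence
$Q,R,F$ are $\cO(r^2)$ as well. The maps $\Phi^\theta$ are thus admissible, and so
is $\Psi_{n+1}$. By \eqref{newP}, $P_{n+1}=\cO(r^2)$. This is (iii), and
Proposition \ref{iter} is proved. \qed

\end{document}
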